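\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Bilinear Hilbert transforms]{Bilinear Hilbert transforms along plane curves under second order conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the bilinear Hilbert transform and maximal function along $(t,\gamma(t))$ from $L^{p_1}\times L^{p_2}$ to $L^r$, for all $1<p_1,p_2<\infty$, assuming only size conditions on $\gamma$, $\gamma'$, and $\gamma''$. For even convex curves, which may be infinitely flat, we determine exactly which monotone sizes of $\gamma''/\gamma'$ guarantee that the bilinear Hilbert transform is bounded.
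\end{abstract}

\maketitle

\section{Introduction}

Hilbert transforms along convex plane curves are governed by low order information about the curve. Following the early work surveyed in \cite{SW}, Nagel, Vance, Wainger, and Weinberg \cite{NVWW} characterized their $L^2$-boundedness, for even and for odd curves, by doubling conditions. Carlsson et al.\ \cite{CCC} proved that the doubling of $\gamma'$ suffices on every $L^p$, $1<p<\infty$.

The bilinear theory begins with the theorems of Lacey and Thiele \cite{LT} and of Lacey \cite{La}, which concern straight lines. Their curved analogues are the subject of this paper. Given $\Gamma(t)=(t,\gamma(t))$ on a set $\Omega=\{A_1<|t|<A_2\}$, put
\begin{align*}
H_\Gamma(f,g)(x)&=\mathrm{p.v.}\int_\Omega f(x-t)g(x-\gamma(t))\,\frac{\mathrm{d}t}{t},\\
M_\Gamma(f,g)(x)&=\sup_{\epsilon>0}\frac1\epsilon\int_{\Omega\cap(-\epsilon,\epsilon)}|f(x-t)g(x-\gamma(t))|\dd t .
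\end{align*}

Li \cite{Li} proved the $L^2\times L^2\to L^1$ bound for $H_\Gamma$ when $\gamma$ is a monomial. Lie \cite{Lie1} extended it to a class of non-flat $C^4$ curves, and Guo and Xiao \cite{GX} obtained it for both operators on a class $\mathbf F(-1,1)$ of $C^5$ curves. For Lie's class the range $r\ge1$ is covered in \cite{Lie2,GL1}. Li and Xiao \cite{LX} treated polynomials without linear term, including exponents $r<1$. Li and Yu \cite{LY} reached all $r>1/2$ for even or odd convex $C^3$ curves with $(\gamma'/\gamma'')'\asymp1$. Curves $at+bt^\alpha$ with a linear term, which we do not consider, are studied in \cite{GL2,Lie3}.

The theorems for general non-flat curves all contain a hypothesis of third order, typically a lower bound for $|(\gamma'')^2-\gamma'\gamma'''|$. It is used to prove that the part of the operator with $|t|\sim2^{-j}$ decays like a power of the frequency. The hypothesis excludes arcs of exponentials, and these are a real obstruction to such decay; see Christ and Zhou \cite{CZ}, and Hsu and Lin \cite{HL}, who classify the analytic obstructions for the corresponding averages in the plane.

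We show that the third order hypothesis is nevertheless unnecessary (Theorem \ref{thm1}). In particular the criterion of \cite{GX} is not a necessary condition, which answers a question raised there. We then turn to convex curves of arbitrary flatness. Here we find that the relevant condition is the doubling of $\gamma'/\gamma''$, and we prove that it is sharp (Theorems \ref{thm2} and \ref{thm3}). We know of no earlier bound for $H_\Gamma$ along an infinitely flat curve.

Decay at one scale is replaced by orthogonality between scales. A function that resonates with an arc of $\Gamma$ must change its local frequency at the rate $|\gamma''/\gamma'|$, and it cannot do so at many different rates simultaneously. Several borrowed ideas make this precise. Testing the inputs against structured functions goes back, in this problem, to Li \cite{Li}. Our class of structured functions is a localized version of Tao's uniformly almost periodic functions \cite{Tao}. We obtain a square function estimate for them from the type IV superorthogonality of Gressman, Pierce, Roos, and Yung \cite{GPRY}, and we turn it into a decomposition by the Hahn--Banach theorem, in the manner of Gowers \cite{Go}.

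{\it Notations:} We always assume $1<p_1,p_2<\infty$ and $1/r=1/p_1+1/p_2$. An operator is \emph{bounded} if it satisfies the $L^{p_1}\times L^{p_2}\to L^r$ inequality on Schwartz functions. We write $M$ for the Hardy--Littlewood maximal operator, $\av{f}_{Q,s}=(|Q|^{-1}\int_Q|f|^s)^{1/s}$, and $\|w\|_{BV(\tau)}$ for the supremum of $|w|$ plus the variation of $w$ on $\tau$. Frequencies refer to the characters $e^{i\xi x}$, and $\log$ is to base $2$ except in Section \ref{sec8}. Implicit constants depend on the exponents and on the constants in the hypotheses.

\section{Statement of theorems}

We assume throughout that $\gamma'$ is locally Lipschitz on $\Omega$ and that $\gamma''$ has constant sign on each side of the origin. Conditions on $\gamma''$ are meant almost everywhere.

\begin{theorem}\label{thm1}
Let $0\le A_1<A_2\le\infty$ and suppose that
\begin{equation}\label{nonflat}
0<|\gamma(-t)|\asymp|\gamma(t)|\asymp|t\gamma'(t)|\asymp|t^2\gamma''(t)|\qquad(t\in\Omega).
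\end{equation}
Then $H_\Gamma$ and $M_\Gamma$ are bounded for all $1<p_1,p_2<\infty$. The bounds depend only on $p_1$, $p_2$, and the constants in \eqref{nonflat}.
\end{theorem}

In the next two theorems $\Omega=\{0<|t|<1\}$ and $\kappa:(0,1]\to(0,\infty)$ is an arbitrary nonincreasing function. Let $\mathbf G(\kappa)$ be the family of convex functions $\gamma\in C[0,1]$ with
\[
\gamma(0)=0,\qquad \gamma'>0,\qquad \gamma''/\gamma'\asymp\kappa\quad\text{on }(0,1).
\]

\begin{theorem}\label{thm2}
Fix $1<p_1,p_2<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $H_\Gamma$ is bounded for the even extension of every $\gamma\in\mathbf G(\kappa)$.
\item There is a constant $C>1$ such that, for $0<t\le1$,
\begin{equation}\label{gauge}
t\kappa(t)\ge1/C\qquad\text{and}\qquad\kappa(t/C)\ge2\kappa(t).
\end{equation}
\end{enumerate}
If (ii) holds, then $H_\Gamma$ and $M_\Gamma$ are bounded for both the even and the odd extension of every $\gamma\in\mathbf G(\kappa)$.
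\end{theorem}

\begin{theorem}\label{thm3}
Suppose that $\inf t\kappa(t)>0$ but \eqref{gauge} fails for every $C$. Then there is a $\gamma\in\mathbf G(\kappa)$ for whose even and odd extensions $H_\Gamma$ is unbounded for all $p_1,p_2$. There is also a $\gamma\in\mathbf G(\kappa)$ for which $M_\Gamma$ is unbounded whenever $r<1$.
\end{theorem}

\begin{remark}
(1) Curves in $\mathbf F(-1,1)$ satisfy \eqref{nonflat} near $0$. Indeed, their definition includes upper bounds for $Q_\epsilon(t)=\gamma(\epsilon t)/\epsilon\gamma'(\epsilon)$ and its first two derivatives, and a lower bound for $|Q''_\epsilon|$, on $1/4\le|t|\le4$. These give $|\gamma|\lesssim|t\gamma'|\asymp|t^2\gamma''|$ and the comparability of $|\gamma'|$ on $\epsilon/4\le|t|\le4\epsilon$. Since $\gamma$ is monotone and has no zero near $0$ on either side, also $|\gamma|\gtrsim|t\gamma'|$. The part of the integral away from $0$ is bounded for $r\ge1$ by Minkowski's inequality. So Theorem \ref{thm1} contains both theorems of \cite{GX}, with their conditions of order three and higher deleted. It also contains those of \cite{LY}, where \eqref{nonflat} is derived from the hypotheses.

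(2) The curves in Theorem \ref{thm3} satisfy $t\gamma''\gtrsim\gamma'$, so the linear Hilbert transform along them is bounded \cite{CCC}. Thus the linear criteria do not carry over to the bilinear problem. An admissible choice is $\kappa(t)=2^{(i+1)^2}$ for $2^{-(i+1)^2}<t\le2^{-i^2}$, $i\ge0$.

(3) Theorem \ref{thm2} characterizes the families $\mathbf G(\kappa)$, not individual curves. We do not treat the endpoints $p_i\in\{1,\infty\}$, nor odd curves with $\inf t\kappa(t)=0$, which can be close to straight lines.
\end{remark}

\begin{remark}
The positive results apply to the following curves, with $\omega$ and $A$ large.
\begin{enumerate}
\item Any $C^2$ function with $\gamma(0)=\gamma'(0)=0$ and $\gamma''(0)\ne0$, near $0$.
\item $\gamma(t)=t^2(1+\omega^{-5/2}\sin(\omega\log|t|))$ on $\R$. Here $(\gamma'')^2-\gamma'\gamma'''$ changes sign at every scale.
\item $\gamma(t)=\exp(-A|t|^{-\alpha})$ with $\alpha>0$, and $\gamma(t)=\exp(-e^{A/|t|})$, on $(-1,1)$.
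\end{enumerate}
\end{remark}

\section{Preliminaries}

Fix a real even Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $S_k$ have multiplier $\widehat\varphi(2^{-k}\xi)$, and put
\[
P_k=S_k-S_{k-1},\qquad f_k=P_kf,\qquad g_l=P_lg,\qquad \widetilde P_l=S_{l+2}-S_{l-3}.
\]
If $k\le l-3$, then $\widetilde P_l$ reproduces any product of translates of $f_k$ and $g_l$. We denote by $\partial^{-1}f_k$ the primitive of $f_k$ with the same spectrum. The Littlewood--Paley and Fefferman--Stein inequalities are used freely. Splitting $f$ into $f1_{3Q}$ and the rest, they give
\begin{equation}\label{localLP}
\Big\langle\sum_{k\ge n}|f_k|^2\Big\rangle_{Q,2}\lesssim\|f\|_\infty^2\qquad\text{if }|Q|\ge2^{-n},
\end{equation}
and likewise for $\widetilde P_k$.

\begin{lemma}\label{nonstat}
There is an absolute constant $b\in\mathbb N$ with the following property. Suppose that $\gamma'$ is monotone and nonzero on an interval $\tau$, and that $2^{l-k}|\gamma'|\le2^{-b}$ on $\tau$ or $2^{l-k}|\gamma'|\ge2^b$ on $\tau$. Then, for $s=2,\infty$,
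\[
\Big\|\int_\tau f_k(\cdot-t)g_l(\cdot-\gamma(t))w(t)\dd t\Big\|_s\lesssim
\frac{\|w\|_{BV(\tau)}}{\max\{2^k,2^l\inf_\tau|\gamma'|\}}\|f_k\|_\infty\|g_l\|_s .
\]
\end{lemma}

\begin{proof}
In the first case we have the telescoping identity
\[
f_k(x-t)g_l(x-\gamma(t))=-\sum_{i\ge0}(-\gamma'(t))^i\frac{\mathrm d}{\mathrm dt}\big[\partial^{-i-1}f_k(x-t)\,\partial^ig_l(x-\gamma(t))\big].
\]
In the second case we use the terms $(-\gamma')^{-i-1}\frac{\mathrm d}{\mathrm dt}[\partial^if_k\,\partial^{-i-1}g_l]$ instead. Integrate each term by parts. By monotonicity the $BV$ norm of a power of $\gamma'$ is at most twice its supremum, and $\partial^{\pm1}$ has norm $O(2^{\pm k})$ on functions of frequency $\asymp2^k$. The series therefore converges geometrically if $b$ is large.
\end{proof}

The next lemma, and its proof, follow Li and Xiao \cite{LX}.

\begin{lemma}\label{onescale}
If $|\tau|\le\ell$, $|\gamma'|\lesssim1$, and $|\gamma''|\gtrsim1/\ell$ on an interval $\tau$, then the operator $\ell^{-1}\int_\tau|f(x-t)g(x-\gamma(t))|\dd t$ is bounded, uniformly in $\ell$.
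\end{lemma}

\begin{proof}
Rescale to $\ell=1$. The case $r\ge1$ is trivial, so let $1/r=1+\theta$, $0<\theta<1$. For dyadic $\epsilon\lesssim1$, the set where $\epsilon\le|1-\gamma'|<2\epsilon$ consists of at most two intervals of length $O(\epsilon)$. The operator attached to one of them has norm $O(\epsilon^{-1})$ from $L^1\times L^1$ to $L^1$, by a change of variables, and norm $O(\epsilon)$ from $L^s\times L^{s'}$ to $L^1$. Hence it has norm $O(\epsilon^{1-2\theta})$ from $L^{p_1}\times L^{p_2}$ to $L^1$. Its values on an interval $Q$ of length $\epsilon$ involve $f$ and $g$ only on fixed translates of $CQ$. H\"older's inequality on each $Q$, and then in the sum over $Q$, gives the norm $O(\epsilon^{1-\theta})$ into $L^r$. Now sum over $\epsilon$.
\end{proof}

We come to the structured functions. Let $m$ be a large integer and $R=2^{m/3}$. For integers $n,k$, let $\mathbb E_s$ denote the average over $0\le s\le R2^{-k}$, and let $\mathcal D(n,k)$ be the set of real functions $D$ on $\R$ with the following properties.
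\begin{enumerate}[(D1)]
\item $|D|\le1$ and $|D'|\le2^k$.
\item For each interval $Q$ with $|Q|\le R^{-2}2^{-n}$ there are functions $a_\omega,c_\omega$ bounded by $1$, indexed by a probability space, such that
\[
|D(y+s)-\mathbb E_\omega a_\omega(y)c_\omega(s)|\le R^{-1}\qquad(y\in Q,\ 0\le s\le R2^{-k}).
\]
\item For each interval $Q$ with $|Q|=2^{-n}$ and each function $c$ bounded by $1$,
\[
\int_Q|\mathbb E_s\,c(s)D(y+s)|\dd y\le R^{-1/2}|Q|.
\]
\end{enumerate}
This set is convex and symmetric. Roughly speaking, the local frequency of $D$ is frozen on intervals much shorter than $2^{-n}$, and is spread out on intervals of length $2^{-n}$.

\begin{lemma}\label{dual}
Let $\tau$ be an interval with $|\tau|\lesssim2^{-n}$, and let $\psi$ be real with $\|\psi\|_{BV(\tau)}\lesssim2^n$. Let $u,v$ have Lipschitz derivatives on $\tau$, with $v'$ and $\theta=1-u'/v'$ monotone. Suppose that $2^{k'}\gtrsim2^{n+m}$, $\lambda2^k\gtrsim2^{n+m}$, and
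\[
|u'|\asymp1,\qquad|v'|\asymp\lambda,\qquad|\theta|\asymp2^{k-k'},\qquad|\theta'|\asymp2^n|\theta|\qquad\text{on }\tau.
\]
If $F,G$ are real and bounded by $1$, then
\[
D(y)=\int_\tau P_{k'}F(y+u(t))\,G(y+v(t))\psi(t)\dd t
\]
is $O(1)$, and $D/C$ satisfies (D2) and (D3) for a constant $C$. The same holds for $P_kD$.
\end{lemma}

\begin{proof}
Write $\Phi=P_{k'}F$, so that $|\Phi'|\lesssim2^{k'}$. We claim that, for $0\le s\le R2^{-k}$,
\begin{equation}\label{shift}
D(y+s)=\int_\tau\Phi\big(y+u(t)+\theta(t)s\big)G(y+v(t))\psi(t)\dd t+O(R^{-1}).
\end{equation}
In the integral for $D(y+s)$, call the variable $t^*$ and substitute $v(t^*)=v(t)-s$. In the coordinate $v$, the measure $1_\tau\psi\dd t$ has a density of total variation $O(2^n/\lambda)$. Translating it by $s$ changes it by a measure of mass $O(R^{-2})$, and this also accounts for the ends of $\tau$. When $t,t^*\in\tau$ we have $|t-t^*|\lesssim R^{-2}2^{-n}$, and Cauchy's mean value theorem gives
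\[
s+u(t^*)-u(t)=\theta(t')s=\theta(t)s+O(R^{-1}2^{-k'})
\]
for some $t'$ between them. This proves \eqref{shift}.

For (D2), let $Z=Q+u(\tau)$, so $|Z|\lesssim2^{-n}$. For $z\in Z$ choose $t_z\in\tau$ measurably with $z-u(t_z)\in Q$. If $y\in Q$ and $y+u(t)=z$, then $|t-t_z|\lesssim R^{-2}2^{-n}$, so $\theta(t)$ may be replaced by $\theta(t_z)$ in \eqref{shift}. Taking $z$ as the variable of integration, we get
\[
D(y+s)=\int_Za_z(y)\Phi(z+\theta(t_z)s)\dd z+O(R^{-1}),\qquad|a_z(y)|\lesssim2^n,
\]
which is the required representation.

For (D3), note that when $y\in Q$ the argument of $\Phi$ in \eqref{shift} stays in an interval $Q^*$ of length $\asymp2^{-n}$. There we may replace $\Phi$ by $\Phi^*=P_{k'}(F1_{3Q^*})$, with error $O(2^{-m})$. Put $\mu(\xi)=\mathbb E_s\,c(s)e^{is\xi}$, so that $\int|\mu|^2\lesssim2^k/R$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\int_Q|\mathbb E_s\,c(s)D(y+s)|^2\dd y\lesssim R^{-2}|Q|+\int|\widehat{\Phi^*}(\zeta)|^2\int_\tau|\mu(\theta(t)\zeta)|^2\,2^n\dd t\dd\zeta .
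\]
For $|\zeta|\asymp2^{k'}$ the function $\theta(t)\zeta$ is monotone in $t$, with derivative of size $2^{n+k}$. So the inner integral is $O(1/R)$. Since $\|\Phi^*\|_2^2\lesssim|Q|$, (D3) follows.

Finally, $P_kD$ is a bounded multiple of an average of functions of the same form as $D$, with $F$ and $G$ translated.
\end{proof}

For a pair $P=(Q,k)$, with $Q$ a dyadic interval of length $2^{-n}$, write $\mathcal D_P=\mathcal D(n,k)$. The following lemma is the substitute for decay.

\begin{lemma}\label{decouple}
Let $\nu\in\mathbb N$, $p=2\nu/(2\nu-1)$, $K\ge2$, and $m\ge C_\nu\log K$ with $C_\nu$ large. Let $J$ be an interval, and let $\mathcal P$ be a finite set of pairs $P=(Q,k)$ with $Q\subset3J$, $2^k|Q|\ge2^{m-b}$, and $\sum_{P\in\mathcal P}1_Q\le K$. For every real $f$ with $|f|\le1_{3J}$ there are real functions $f_P$, supported in $Q$, such that $|f_P|\le K^{4\nu}$,
\[
\Big\|\Big(\sum_Pf_P^2\Big)^{1/2}\Big\|_p\lesssim m^2\|f\|_p,\qquad
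\sum_P\sup_{D\in\mathcal D_P}\Big|\int_Q(f-f_P)D\Big|\lesssim\frac{m^2|J|}K .
\]
\end{lemma}

\begin{proof}
Split $\mathcal P$ into $O(m^2)$ families in each of which distinct frequencies $2^k$, and distinct lengths $|Q|$, differ by a factor at least $R^2$. It suffices to treat one family and obtain the bounds without $m^2$.

\smallskip\noindent\textbf{Step 1}: Let $D_P\in\mathcal D_P$, and let $e_i$ be the $i$-th elementary symmetric polynomial in the functions $1_QD_P$. We claim that
\begin{equation}\label{superorth}
\Big|\int e_{2\nu}\Big|\lesssim K^{4\nu+2}R^{-1/2}|J|.
\end{equation}
In each product whose intervals intersect, consider the pairs $P_1,\dots,P_d$ of highest frequency $2^k$, where $P_1$ has the shortest interval. Then $Q_i\supset Q_1$ and $|Q_i|\ge R^2|Q_1|$ for $2\le i\le d$. Given $P_1$, there are $O(K^{2\nu})$ choices of the others. Fix $P_1,\dots,P_d$ and sum over the remaining factors. We obtain
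\[
Y=\int_{Q_1}D_{P_1}\cdots D_{P_d}Z,
\]
where $Z$ is the elementary symmetric polynomial of degree $2\nu-d$ in the terms of frequency at most $2^k/R^2$. Clearly $|Z|\le K^{2\nu}$.

Let $0\le s\le R2^{-k}$. Each term $1_QD_P$ entering $Z$ has $s\le\min\{|Q|,|Q_1|\}/R$. Hence (D1) gives
\[
\int_{Q_1}|(1_QD_P)(y+s)-(1_QD_P)(y)|\dd y\lesssim|Q\cap3Q_1|/R.
\]
Summing, we find $\int_{Q_1}|Z(y+s)-Z(y)|\dd y\lesssim K^{2\nu+1}|Q_1|/R$. Translating the variable in $Y$ and averaging in $s$ therefore yields
\[
Y=\int_{Q_1}Z(y)\,\mathbb E_s\prod_{i=1}^dD_{P_i}(y+s)\dd y+O(K^{2\nu+1}|Q_1|/R).
\]
By (D2), the product over $2\le i\le d$ equals $\mathbb E_\omega a_\omega(y)c_\omega(s)+O(1/R)$ for $y\in Q_1$, with $a_\omega,c_\omega$ bounded by $1$. Now (D3) for $D_{P_1}$ gives $|Y|\lesssim K^{2\nu+1}R^{-1/2}|Q_1|$. Since $\sum_P|Q|\le3K|J|$, \eqref{superorth} follows.

\smallskip\noindent\textbf{Step 2}: Let $\Sigma=\sum1_QD_P$ and $S=(\sum1_QD_P^2)^{1/2}$. By Newton's identities, $(2\nu)!\,e_{2\nu}-\Sigma^{2\nu}$ is a combination of products of power sums, each containing $\Sigma$ at most $2\nu-2$ times. The power sum of degree $i\ge2$ is at most $S^i$ in absolute value. Young's inequality gives $\Sigma^{2\nu}\le2(2\nu)!\,e_{2\nu}+CS^{2\nu}$. Thus, if $C_\nu$ is large,
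\[
\|\Sigma\|_{2\nu}\lesssim\|S\|_{2\nu}+K^{-1}|J|^{1/2\nu}.
\]
Let $\|\cdot\|_P$ be the Minkowski functional of $\mathcal D_P$. By homogeneity, for all $D_P$ in the linear span of $\mathcal D_P$,
\[
\Big|\sum_P\int_QfD_P\Big|\lesssim\|f\|_p\|S\|_{2\nu}+K^{-1}|J|\max_P\|D_P\|_P .
\]
By the Hahn--Banach theorem, a linear functional dominated by the sum of two seminorms is the sum of two functionals dominated by them separately. The first one is given by an element $(f_P)$ of $L^p(\ell^2)$ of norm $O(\|f\|_p)$, with $f_P$ supported in $Q$. The bound on the second is the last assertion of the lemma.

Finally, replace $f_P$ by $0$ wherever $|f_P|>K^{4\nu}$. The total $L^1$ norm removed is at most $K\cdot K^{-4\nu(p-1)}\int(\sum f_P^2)^{p/2}\lesssim|J|/K$, so the conclusions persist.
\end{proof}

\section{The main estimates}\label{sec4}

In this section and the next, $T\subset(0,\infty)$ is a compact interval on which $\gamma$, $\gamma'$, $\gamma''$ have constant signs and
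\begin{equation}\label{model}
0<|\gamma(t)|\le t,\qquad|\gamma'|\le1/2,\qquad|\gamma(t)|\lesssim t|\gamma'(t)|,\qquad|\gamma''/\gamma'|\asymp\kappa.
\end{equation}
Here $\kappa$ is nonincreasing, $\kappa(t)\ge1/t$, and $\kappa(t)\ge2\kappa(t')$ whenever $t'\ge Ct$. Thus $\log|\gamma|$ and $\log|\gamma'|$ are monotone, with derivatives of size $\gtrsim1/t$. Put $T_j=T\cap[2^{-j},2^{1-j})$, and let $w$ be real with $\|w\|_{BV(T_j)}\lesssim2^j$. Let $l(t)$ be the least integer $l$ with $2^l|\gamma(t)|\ge1$, and define
\[
B_j(f,g)(x)=\int_{T_j}(f-S_{j-1}f)(x-t)\,(g-S_{l(t)-1}g)(x-\gamma(t))\,w(t)\dd t .
\]
For a dyadic interval $I$, we always write $|I|=2^{-j}$ and set
\[
\Lambda_I=\int_IB_j(f,g)h,\qquad
\Lambda_I^\tau(F,G,H)=\int_I\int_\tau F(x-t)G(x-\gamma(t))H(x)w(t)\dd t\dd x .
\]
If $x\in I$ and $t\in T_j$, then $x-t$ and $x-\gamma(t)$ lie in $5I$. The map from $(x,t)$ to this pair is injective with Jacobian at least $1/2$. So, for intervals $Q$ and $\tau\subset T$,
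\begin{equation}\label{L1L1}
\int_Q\int_\tau|F(x-t)G(x-\gamma(t))|\dd t\dd x\le2\|F\|_{L^1(Q-\tau)}\|G\|_{L^1(Q-\gamma(\tau))},
\end{equation}
and by the Cauchy--Schwarz inequality
\begin{multline}\label{L2L2L2}
\int_Q\int_\tau|F(x-t)G(x-\gamma(t))H(x)|\dd t\dd x\\
\lesssim|\tau|^{1/2}\|F\|_{L^2(Q-\tau)}\|G\|_{L^2(Q-\gamma(\tau))}\|H\|_{L^2(Q)}.
\end{multline}

\begin{proposition}\label{main}
Let $p=2\nu/(2\nu-1)$ with $\nu\in\mathbb N$, and let $f,g,h\in L^2$ be real and bounded by $1$. Let $0<\delta\le1/2$ and $N\ge2$. Suppose that $\mathcal J$ is a finite family of dyadic subintervals of a dyadic interval $J$ such that
\[
|\Lambda_I|\ge\delta|I|\quad(I\in\mathcal J),\qquad\sum_{I\in\mathcal J}1_I\le N,\qquad\sum_{I\in\mathcal J}|I|\ge\frac{N|J|}4 .
\]
Then, with $\Theta_J=\av f_{3J,p}\min\{\av g_{3J,p},\av h_{3J,p}\}$,
\[
N\lesssim\log^5(N/\delta)\min\{\delta^{-2/3},\,1+\Theta_J/\delta\}.
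\]
\end{proposition}

The proof has four parts. The first discards the nonstationary terms. The second disposes of those $t$ near which $\kappa$ varies quickly, and is void if $\kappa(t)=1/t$. The third applies Lemma \ref{decouple} to the remaining stationary terms, and the fourth counts intervals.

Put $X=N/\delta$, $\rho=1/\lceil X^{16}\rceil$, and $m=\lceil C'_\nu\log X\rceil$, where $C'_\nu$ is large. We may assume that $N$ exceeds a large multiple of $m$, since otherwise there is nothing to prove. Call a quantity \emph{negligible} if it is $O(|I|/X)$; it is then much smaller than $\delta|I|$.

\subsection{Part 1: Reductions}

Remove from $\mathcal J$ the intervals with $|I|>2^{-m}|J|$, and those with $\sup_{T_j}|\gamma'|>2^{-4m}$. They belong to $O(m)$ scales, so their total length is $O(m|J|)$. Remove also each $I$ for which $5I$ meets $5I'$ for more than $100N$ intervals $I'\in\mathcal J$ with $|I'|\ge|I|$. Such $I$ lie in the set where $\sum1_{11I'}>100N$, whose measure is at most $0.11|J|$, so their total length is at most $0.11N|J|$. We are left with a family, still called $\mathcal J$, such that
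\begin{equation}\label{pruned}
\sum_{I\in\mathcal J}|I|\ge N|J|/8,\qquad\sum_{I\in\mathcal J}1_{5I}\lesssim N .
\end{equation}
Multiplying $f,g,h$ by $1_{3J}$ changes each $\Lambda_I$ by $O(2^{-m}|I|)$, so we assume that they are supported in $3J$. Note that $l(t)\ge j+3m$ on $T_j$, by \eqref{model}.

Fix $I\in\mathcal J$ and cut $T_j$ into $1/\rho$ intervals of equal length. Let $C_*\ge4$ be so large that $\kappa(t)\ge C_*\kappa(t')$ implies $|\gamma''/\gamma'|(t)\ge2|\gamma''/\gamma'|(t')$. Call one of these intervals \emph{fast} if $\sup\kappa>C_*\inf\kappa$ on it, and \emph{slow} otherwise. Let $T_{j,n}$ be the union of the slow intervals on which $2^{n-1}<\sup\kappa\le2^n$. It is an interval, $\kappa\asymp2^n$ on it, and $n\ge j$. The doubling of $\kappa$ shows that
\begin{equation}\label{mult}
\text{for each $n$, the set $T_{j,n}$ is nonempty for only $O(1)$ values of $j$.}
\end{equation}
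There are $O(m)$ fast intervals with $\inf\kappa<2^{j+m+1}$. They contribute $O(m\rho|I|)$, and we discard them. To each other fast interval we assign $n=j+m+1$.

We now have at most $1/\rho$ \emph{pieces} $\sigma$, namely the $T_{j,n}$ and the remaining fast intervals, and $\kappa\gtrsim2^n$ on each. For a piece $\sigma$ define the intervals
\begin{align*}
U_l&=\{t\in\sigma:2^l|\gamma(t)|\ge1,\ 2^l|\gamma'(t)|\le2^{n+m}\},\\
V_l&=\{t\in\sigma:2^l|\gamma(t)|\ge1,\ 2^l|\gamma'(t)|>2^{n+m}\},\\
\tau_{k,l}&=\{t\in V_l:2^{-b}\le2^{l-k}|\gamma'(t)|\le2^b\}.
\end{align*}
If $\tau_{k,l}$ is nonempty, then $n+m-b\le k\le l-3$. Observe that $\|\widetilde P_l(1_IH)-1_I\widetilde P_lH\|_1\lesssim2^{-l}$ for bounded $H$. Hence, for bounded $F,G,H$ and $\tau\subset T_j$,
\begin{equation}\label{insert}
\Lambda_I^\tau(P_kF,P_lG,H)=\Lambda_I^\tau(P_kF,P_lG,\widetilde P_lH)+O(2^{-l})\qquad(k\le l-3).
\end{equation}
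These errors add up to $O(2^{-m}|I|)$ over $j\le k\le l-3$, $l\ge j+3m$.

\begin{lemma}\label{reduce}
Up to an error $O(m2^{-m}|I|)$, the contribution of a piece $\sigma$ to $\Lambda_I$ is
\begin{equation}\label{twosums}
\sum_{k,l}\Lambda_I^{\tau_{k,l}}(f_k,g_l,h)+1_{\{n\le j+m\}}\sum_{k=j}^{n+m+b}\sum_l\Lambda_I^{U_l}(f_k,g_l,\widetilde P_lh).
\end{equation}
\end{lemma}

\begin{proof}
The contribution is $\sum_{k\ge j}\sum_{l\ge j+3m}\Lambda_I^{U_l\cup V_l}(f_k,g_l,h)$. By Lemma \ref{nonstat} with $s=\infty$, each term with $k\ge l-2$ is $O(2^{j-k}|I|)$, and these add up to $O(2^{-3m}|I|)$.

Let $k\le l-3$. In the terms to be discarded, replace $g$ by $g1_{7I}$. This costs $O(2^{j-l}|I|)$ per term, which is acceptable. Then $h1_I$ may be replaced by $\widetilde P_l(h1_I)$. Put $E_l=\|P_l(g1_{7I})\|_2\|\widetilde P_l(h1_I)\|_2$, so that $\sum_lE_l\lesssim|I|$.

Lemma \ref{nonstat} with $s=2$ bounds the contribution of $V_l\setminus\tau_{k,l}$ by a constant times $2^jE_l/\max\{2^k,2^{n+m}\}$. It bounds that of $U_l$ by $C2^{j-k}E_l$ when $k>n+m+b$. Both bounds add up to $O(m2^{-m}|I|)$.

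There remain the terms on $U_l$ with $k\le n+m+b$. If $n\le j+m$, they give the second sum in \eqref{twosums}, by \eqref{insert}. Suppose $n>j+m$. On $U_l$ we have $2^j\lesssim2^l|\gamma'|\le2^{n+m}$, and so $|U_l|\lesssim(n+m-j)2^{-n}$. Partial sums of $\sum f_k$ are bounded. Hence these terms contribute $O(2^j|U_l|E_l)=O(m2^{-m}E_l)$ for each $l$.
\end{proof}

The errors in Lemma \ref{reduce} are negligible even when summed over all pieces. In the second sum of \eqref{twosums} we have
\begin{equation}\label{small}
j\le k\le j+2m+b,\qquad1\le2^l|\gamma(t)|\le C2^{2m}.
\end{equation}
Let $\mathcal K_j$ and $\mathcal K'_j$ be the sets of $k$ and of $l$ that satisfy \eqref{small} for some $t\in T_j$. Each integer belongs to $O(m)$ of these sets.

\subsection{Part 2: The fast pieces}

For these only the first sum in \eqref{twosums} occurs. We show that their total is negligible, by the double counting familiar from the K\H{o}v\'ari--S\'os--Tur\'an theorem. Rescale so that $j=0$. Let $\omega(t,i)$ be the indicator of the conditions that $t$ lies in a fast piece and $2^{-b}\le2^i|\gamma'(t)|\le2^b$. Write $h_l=\widetilde P_lh$. By \eqref{insert} it suffices to bound
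\[
Y=\sum_{k,l\ge0}\int_I\int\omega(t,l-k)|f_k(x-t)g_l(x-\gamma(t))h_l(x)|\dd t\dd x .
\]
Apply the Cauchy--Schwarz inequality to remove $g_l$, using \eqref{localLP}. Apply it again in $(x,l)$, with the weight $h_l(x)^2$. This gives
\[
Y^4\lesssim\sum_{k,k',l}\int_I\iint\omega(x-y,l-k)\,\omega(x-y',l-k')f_k(y)^2f_{k'}(y')^2h_l(x)^2\dd y\dd y'\dd x .
\]
By \eqref{localLP}, the functions $\sum_{k\ge0}f_k^2$ and $\sum_{l\ge0}h_l^2$ have norm $O(1)$ in $L^2(5I)$. The triples $(x,y,y')$ for which $x-y$ and $x-y'$ lie in the same fast piece, or in two that are consecutive in the list of fast pieces, have measure $O(\rho)$. They contribute $O(\rho^{1/2})$.

For the other triples, fix $y,y',k,k'$. The integrand vanishes unless
\[
\big|\log|\gamma'(x-y)|-\log|\gamma'(x-y')|-(k-k')\big|\le2b .
\]
Fix also the two pieces containing $x-y$ and $x-y'$. A fast piece lies between them. So the expression inside the absolute value is monotone in $x$, with derivative of size $\gtrsim2^m$. Altogether $x$ is confined to a set of measure $O(\rho^{-2}2^{-m})=O(\rho)$, independent of $l$. These triples also contribute $O(\rho^{1/2})$. Thus $Y\lesssim\rho^{1/8}$, which is negligible.

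\subsection{Part 3: The slow pieces}

For $\sigma=T_{j,n}$ and sequences $\mathbf F=(F_k)$, $\mathbf G=(G_l)$, $\mathbf H=(H_l)$ of real bounded functions, put
\[
\mathcal L_{I,n}(\mathbf F,\mathbf G,\mathbf H)=\sum_{k,l}\Lambda_I^{\tau_{k,l}}(P_kF_k,P_lG_l,H_l).
\]
Only indices $k,l\ge n+m-b$ occur. The first sum in \eqref{twosums} is the value of $\mathcal L_{I,n}$ on the constant sequences $f,g,h$. Since $|\gamma''/\gamma'|\asymp2^n$ on $\sigma$, the intervals
\[
\sigma_i=\{t\in\sigma:2^{-b}\le2^i|\gamma'(t)|\le2^b\}
\]
have length $O(2^{-n})$, and $O(2^{n-j})$ of them are nonempty. Also $\tau_{k,l}\subset\sigma_{l-k}$.

\smallskip\noindent\textbf{Step 1}: We keep only boundedly many frequencies at each point. Let $Q$ range over the dyadic intervals of length $2^{-n}$ in $5I$. For a sequence $(A_k)$ let
\[
\|A\|_{(2)}=\sup_Q\Big(\sum_k\av{A_k}_{Q,2}^2\Big)^{1/2},\qquad\|A\|_{(\infty)}=\sup_{Q,k}\av{A_k}_{Q,2}.
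\]
Apply \eqref{L2L2L2} on $Q\times\sigma_i$, sum over $k$ with $l=k+i$, and then sum over $Q\subset I$ and $i$. We get
\begin{equation}\label{threenorms}
\sum_{k,l}|\Lambda_I^{\tau_{k,l}}(A_k,A'_l,A''_l)|\lesssim|I|\,\|A\|_{(\infty)}\|A'\|_{(2)}\|A''\|_{(2)},
\end{equation}
and the same with the norm $\|\cdot\|_{(\infty)}$ in either of the other two places. For $A''$ only the intervals $Q\subset I$ are needed.

Say that $(Q,k)$ is \emph{kept} for $f$ if $k\ge n+m-b$ and $\av{f_k}_{Q,2}>\rho^2$. By \eqref{localLP}, $O(\rho^{-4})$ values of $k$ are kept for each $Q$. Let $W_k$ be the union of the $Q$ with $(Q,k)$ kept, and put $F_k=f1_{W_k}$. Define $G_l$ in the same way, and $H_l$ using $\widetilde P_lh$ and the intervals $Q\subset I$. The decay of the kernel of $P_k$ gives
\[
\av{P_kF_k-1_{W_k}f_k}_{Q,2}\lesssim2^{(n-k)/2}.
\]
Hence $\|(f_k-P_kF_k)\|_{(\infty)}\lesssim\rho^2$ and $\|(P_kF_k)\|_{(2)}\lesssim1$, and similarly for $g$ and $h$. By \eqref{insert} and \eqref{threenorms},
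\[
\mathcal L_{I,n}(f,g,h)=\mathcal L_{I,n}(\mathbf F,\mathbf G,\mathbf H)+O(\rho^2|I|).
\]
The sum of these errors over $n$ is negligible.

\smallskip\noindent\textbf{Step 2}: If any two of the three sequences are bounded by $1$, then $\mathcal L_{I,n}$ acts on the third as $\sum_k\int F_kD_k$, $\sum_l\int G_lD_l$, or $\sum_l\int_IH_lD_l$. We claim that $D_k\in C\mathcal D(n,k)$ in the first case and $D_l\in C\mathcal D(n,l)$ in the others.

Each of these functions is $2^{j-n}$ times a sum of $O(2^{n-j})$ functions as in Lemma \ref{dual}, with $\tau=\tau_{k,l}$ and $\psi=2^{n-j}w$. In the first two cases the projection $P_k$, respectively $P_l$, is applied afterwards. The data are as follows.
\[
\begin{array}{c|ccccccc}
\text{dual to}&(k,k')&P_{k'}F&G&u&v&\theta&\lambda\\ \hline
F_k&(k,l)&P_lG_l&1_IH_l&t-\gamma&t&\gamma'&1\\
G_l&(l,k)&P_kF_k&1_IH_l&\gamma-t&\gamma&1/\gamma'&2^{k-l}\\
H_l&(l,k)&P_kF_k&P_lG_l&-t&-\gamma&1-1/\gamma'&2^{k-l}
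\end{array}
\]
The hypotheses hold because $|\gamma'|\asymp2^{k-l}$, $|\gamma''/\gamma'|\asymp2^n$, and $k\ge n+m-b$. So (D2) and (D3) hold, and (D1) follows from Bernstein's inequality.

\smallskip\noindent\textbf{Step 3}: Let $\mathcal P$ consist of all pairs kept for $f$, for some $I\in\mathcal J$ and some $n$. By \eqref{pruned},
\[
\sum_{\mathcal P}1_Q\lesssim N\rho^{-5},
\]
which is at most $K_1=\rho^{-6}$. By \eqref{mult}, each pair arises from $O(1)$ choices of $(I,n)$. Apply Lemma \ref{decouple} with $K=K_1$. For each $(I,n)$, replace $F_k=\sum_Qf1_Q$ by
\[
F'_{I,n,k}=\sum_Qf_{(Q,k)},
\]
the sums being over the kept pairs. By Step 2, the resulting changes in the $\mathcal L_{I,n}$ add up, in absolute value, to $O(m^2|J|/K_1)$.

The new functions are bounded by $K_1^{4\nu}$. We may therefore go on and replace $\mathbf G$, or $\mathbf H$, or both in turn, using $K_2=K_1^{4\nu+2}$ and then $K_3=K_2^{4\nu+2}$. The total change remains $O(m^2|J|/K_1)$. All three applications are legitimate if $C'_\nu$ is large. The intervals $I$ for which the change exceeds $\delta|I|/4$ have total length $O(|J|)$, and we discard them.

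\subsection{Part 4: Conclusion}

For each function that has been replaced we form a square function. Put
\[
\mathcal S_If=1_{5I}\Big(\sum_{k\in\mathcal K_j}f_k^2+\sum_{n,k}|P_kF'_{I,n,k}|^2\Big)^{1/2}.
\]
Define $\mathcal S_Ig$ likewise with $\mathcal K'_j$. Define $\mathcal S_Ih$ with $\widetilde P_lh$, $l\in\mathcal K'_j$, in the first sum and with $H'_{I,n,l}$ in the second. By Lemma \ref{decouple}, \eqref{mult}, the remark after \eqref{small}, and the Littlewood--Paley and Fefferman--Stein inequalities,
\begin{equation}\label{square}
\Big\|\Big(\sum_I(\mathcal S_If)^2\Big)^{1/2}\Big\|_p\lesssim m^2\|f\|_p,
\end{equation}
and the same holds for $g$ and $h$. A given $t$ lies in one piece only. For that $t$, in either sum of \eqref{twosums}, each $k$ is paired with $O(m)$ values of $l$, and each $l$ with $O(m)$ values of $k$.

First run Step 3 with $p=2$ and replace all three functions. The Cauchy--Schwarz inequality in $l$ and \eqref{L2L2L2} give, for every surviving $I$,
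\[
\delta\lesssim m\av{\mathcal S_If}_{5I,2}\av{\mathcal S_Ig}_{5I,2}\av{\mathcal S_Ih}_{5I,2}.
\]
The surviving intervals have total length $\gtrsim N|J|$. So by \eqref{square} and Chebyshev's inequality there is one for which all three averages are $O(m^2N^{-1/2})$. Thus $N\lesssim m^5\delta^{-2/3}$.

Next run Step 3 with the given $p$ and replace only $f$ and $g$. The third factors stay bounded, and \eqref{L1L1} gives
\[
\delta\lesssim m\av{\mathcal S_If}_{5I,1}\av{\mathcal S_Ig}_{5I,1}.
\]
By \eqref{pruned} and \eqref{square},
\[
\sum_I|I|\av{\mathcal S_If}_{5I,1}\lesssim N^{1/2}\int_{3J}\Big(\sum_I(\mathcal S_If)^2\Big)^{1/2}\lesssim m^2N^{1/2}|J|\av f_{3J,p},
\]
and likewise for $g$. Chebyshev's inequality now yields $N\lesssim m^5\delta^{-1}\av f_{3J,p}\av g_{3J,p}$. Replacing only $f$ and $h$, and using Fubini's theorem in place of \eqref{L1L1}, gives the same bound with $h$ for $g$. Proposition \ref{main} is proved.

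\section{Estimate of $\|\sum_jB_j(f,g)\|_r$}

\begin{proposition}\label{high}
Under the assumptions of Section \ref{sec4}, $B=\sum_jB_j$ is bounded for all $1<p_1,p_2<\infty$, uniformly in $T$.
\end{proposition}

\begin{proof}
Let $f,g,h$ be real with $|f|\le1_F$, $|g|\le1_G$, $|h|\le1_E$, where the sets have finite measure. Let $\mathcal I$ be a finite family of dyadic intervals, on each of which
\[
\inf M1_F\le\alpha,\qquad\inf M1_G\le\beta,\qquad\inf M1_E\le\beta',
\]
where $\alpha,\beta,\beta'\le1$. We claim that, for every $0<\eta<1$,
\begin{equation}\label{local}
\sum_{I\in\mathcal I}|\Lambda_I|\lesssim_\eta\big(\alpha\min\{\beta,\beta'\}\big)^\eta\Big|\bigcup_{I\in\mathcal I}I\Big| .
\end{equation}

Choose $p=2\nu/(2\nu-1)$ with $1/p>\eta$, and put $\Theta=(\alpha\min\{\beta,\beta'\})^{1/p}$. The two factors in $B_j$ are dominated by $Mf$ and $Mg$, and $\av{Mf}_{5I,1}\lesssim\alpha^{1/p}$, $\av{Mg}_{5I,1}\lesssim\beta^{1/p}$. So \eqref{L1L1} and Fubini's theorem give $|\Lambda_I|\lesssim\Theta|I|$.

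For $\delta\le1/2$ with $\delta\lesssim\Theta$, let $\mathcal I_\delta=\{I\in\mathcal I:|\Lambda_I|\ge\delta|I|\}$ and
\[
N=\big\lceil C_1\log^5(1/\delta)\min\{\delta^{-2/3},1+\Theta/\delta\}\big\rceil .
\]
If $C_1$ is large, the conclusion of Proposition \ref{main} is false for this $N$ and every $J\in\mathcal I$. Hence, for $J\in\mathcal I_\delta$, the first $N$ generations of $\mathcal I_\delta$ in $J$ have total length less than $N|J|/4$. In particular the next generation covers at most a quarter of $J$. Iterating, we obtain $\sum_{\mathcal I_\delta}|I|\lesssim N|\bigcup\mathcal I|$. Multiply by $\delta$ and sum over dyadic $\delta$. Since
\[
\sum_{\delta\le1/2,\ \delta\lesssim\Theta}\log^5(1/\delta)\min\{\delta^{1/3},\Theta\}\lesssim\Theta\log^6(2/\Theta),
\]
the claim \eqref{local} follows.

Suppose $r>1$. Sort the intervals by the dyadic sizes $\alpha,\beta,\beta'$ of the three infima. By the weak type $(1,1)$ of $M$, each class covers a set of measure at most $C(|F|/\alpha)^{1/p_1}(|G|/\beta)^{1/p_2}(|E|/\beta')^{1/r'}$. If $\eta>\max\{1/p_1,1-1/p_1\}$, the bounds \eqref{local} are summable, and
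\[
\Big|\int B(f,g)h\Big|\lesssim|F|^{1/p_1}|G|^{1/p_2}|E|^{1/r'}.
\]

Suppose $r\le1$. Given $E_0$, put $\alpha_0=\min\{1,C|F|/|E_0|\}$ and $\beta_0=\min\{1,C|G|/|E_0|\}$. For large $C$ the set
\[
E=\{x\in E_0:M1_F(x)\le\alpha_0,\ M1_G(x)\le\beta_0\}
\]
has measure at least $|E_0|/2$. Only intervals meeting $E$ contribute. Sort them by $\alpha\le\alpha_0$ and $\beta\le\beta_0$, take $\beta'=1$, and choose $\eta>\max\{1/p_1,1/p_2\}$. Then
\[
\Big|\int B(f,g)h\Big|\lesssim\sum_{\alpha,\beta}\Big(\frac{|F|}\alpha\Big)^{r/p_1}\Big(\frac{|G|}\beta\Big)^{r/p_2}(\alpha\beta)^\eta
\lesssim|F|^{1/p_1}|G|^{1/p_2}|E_0|^{1-1/r}.
\]

Thus $\|B(1_F,1_G)\|_{r,\infty}\lesssim|F|^{1/p_1}|G|^{1/p_2}$ at every point $(1/p_1,1/p_2)$ of the open unit square. By the multilinear Marcinkiewicz theorem \cite{GK}, such estimates on an open set of exponents imply the strong type estimates on that set.
\end{proof}

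\section{Proof of the bounds for $H_\Gamma$}\label{sec6}

We prove the bounds for $H_\Gamma$ in Theorems \ref{thm1} and \ref{thm2} together. We refer to \eqref{nonflat} as the \emph{non-flat case}, and to $\gamma\in\mathbf G(\kappa)$ with \eqref{gauge} as the \emph{convex case}. In the latter we normalize $\kappa(t)\ge1/t$, and constants may depend on $\gamma$. For Schwartz functions the truncated integrals converge pointwise. So by Fatou's lemma we may assume that $\overline\Omega$ is a compact subset of the original domain, provided that the bounds are uniform.

Let $\Omega_j=\Omega\cap\{2^{-j}\le|t|<2^{1-j}\}$. In both cases $|\gamma|\lesssim|t\gamma'|$, and therefore
\begin{equation}\label{lac}
\text{for each $s>0$, the set $\{s\le|\gamma|\le2s\}$ meets $O(1)$ of the sets $\Omega_j$.}
\end{equation}
Moreover
\begin{equation}\label{Mg}
\int_{\Omega_j}|g(x-\gamma(t))|\,\frac{\mathrm dt}{|t|}\lesssim Mg(x).
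\end{equation}
This follows by substituting $u=\gamma(t)$, using \eqref{nonflat} in one case and the monotonicity of $1/\gamma'$ on $(0,2^{1-j})$ in the other.

Expand $f=\sum f_k$ and $g=\sum g_l$. The \textbf{major part} of $H_\Gamma$ consists of the triples $(k,l,t)$ with $2^k|t|\ge1$ and $2^l|\gamma(t)|\ge1$. The \textbf{minor part} is the rest.

\subsection{Estimates of the major part}

We allow an extra factor $\varepsilon(t)$ in the kernel, bounded by $1$ and constant on each half of each $\Omega_j$. Treat the two signs of $t$ separately. Since $|\gamma'|$ is monotone, we can split into the three intervals where $|\gamma'|\le c_0$, where $c_0<|\gamma'|<1/c_0$, and where $|\gamma'|\ge1/c_0$. Here $c_0$ is a small constant. In the convex case $\gamma'$ is bounded, so the third interval can be taken to be empty.

On the first interval, after a reflection if $t<0$, the major part is an operator $B$ as in Proposition \ref{high}. Here $w=\pm\varepsilon/t$, and $\kappa(t)=1/t$ in the non-flat case.

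The second interval meets $O(1)$ of the sets $\Omega_j$. There we apply Lemma \ref{onescale} to $Mf$ and $Mg$.

On the third interval, take $u=|\gamma(t)|$ as the parameter and interchange $f$ and $g$. The conditions defining the major part are symmetric under this operation. By \eqref{nonflat}, the new curve $u\mapsto t$ satisfies \eqref{model} with $\kappa(u)=1/u$. The new weight is $\varepsilon(t)/(t|\gamma'(t)|)$, whose $BV$ norm on $u\sim s$ is $O(1/s)$ by \eqref{nonflat} and \eqref{lac}. So Proposition \ref{high} applies again, after a reflection if necessary.

\subsection{Estimates of the minor part}

By density we may assume that $\widehat f,\widehat g\in C_0^\infty(\R\setminus\{0\})$. Fix $a$ with $\max\{1/2,1/p_1,1/p_2\}<a<1$, and put
\[
f_k^*(x)=\sup_y(1+2^k|y|)^{-a}\big(|f_k|+2^{-k}|\partial f_k|+2^k|\partial^{-1}f_k|\big)(x-y).
\]
Define $g_l^*$ similarly. We use three standard facts \cite{Gr1,Gr2}.
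\begin{enumerate}[(a)]
\item Peetre's inequality gives $\|(\sum_k|f_k^*|^2)^{1/2}\|_{p_1}\lesssim\|f\|_{p_1}$, and the same for $g$ in $L^{p_2}$.
\item If $u_l$ has spectrum in $|\xi|\asymp2^l$, then $\|\sum u_l\|_r\lesssim\|(\sum|u_l|^2)^{1/2}\|_r$ for $0<r<\infty$.
\item Suppose a kernel has $BV$ norm $O(1/s)$ on $|u|\sim s$, so that it satisfies H\"ormander's condition, and has uniformly bounded integrals over the sets $s_1<|u|<s_2$. Then its maximal truncated convolution operator is bounded on $L^q$, $1<q<\infty$.
\end{enumerate}

Let $H^*$ be the maximal truncated Hilbert transform, and let
\[
H^*_\gamma g(x)=\sup_\epsilon\Big|\int_{\Omega\cap(-\epsilon,\epsilon)}g(x-\gamma(t))\,\frac{\mathrm dt}t\Big| .
\]
Then $H_\gamma^*$ is bounded on $L^{p_2}$. To see this, push $1_\Omega\dd t/t$ forward by $\gamma$. Each branch has density $\pm1/|t\gamma'(t)|=O(1/|u|)$. This density is monotone in the convex case, and is a product of two monotone factors, each of fixed size on $|u|\sim s$, in the non-flat case. The cancellation required in (c) follows from $|\gamma(-t)|\asymp|\gamma(t)|$ and \eqref{lac}. For the same reason truncations in $t$ and in $u$ differ on $O(1)$ sets $\Omega_j$, which cost $O(Mg)$.

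\smallskip\noindent\textbf{The terms with $k\le l+2$.} Fix $l$. Let $F$ be either $S_{l-3}f$ or one $f_k$ with $|k-l|\le2$, and let $\Phi=Mf$ or $\Phi=f_k^*$ accordingly. The corresponding terms are
\[
\int_{2^l|\gamma|<1}F(x-t)g_l(x-\gamma(t))\frac{\mathrm dt}t+\sum_j\int_{\Omega_j\cap\{2^l|\gamma|\ge1\}}F^j(x-t)g_l(x-\gamma(t))\frac{\mathrm dt}t ,
\]
where $F^j$ collects the constituents $f_k$ of $F$ with $k<j$.

In the first integral write $g_l(x-\gamma)=g_l(x)+O(2^l|\gamma|g_l^*(x))$. The domain is symmetric up to $O(1)$ sets $\Omega_j$. By \eqref{lac}, this integral is $O((H^*F+MF)g_l^*)$.

Split the second term into the ranges $2^i\le2^l|\gamma|<2^{i+1}$, $i\ge0$. Each consists of $O(1)$ intervals contained in sets $\Omega_j$. On such an interval $F^j(x-t)/(t\gamma'(t))$ has $BV$ norm $O(2^{l-i}\Phi(x))$, and $|\partial^{-1}g_l(x-\gamma)|\lesssim2^{ai-l}g_l^*(x)$. Integration by parts gives $O(2^{(a-1)i}\Phi g_l^*)$, which is summable in $i$.

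When $F=S_{l-3}f$, the total is $O(M(H^*f+Mf)g_l^*)$ and has spectrum in $|\xi|\asymp2^l$. We conclude by (a), (b), and H\"older's inequality. When $F=f_k$, we sum by the Cauchy--Schwarz inequality. Here we use (a), the Fefferman--Stein inequality, and Cotlar's inequality $H^*f_k\lesssim M(Hf_k)+Mf_k$, where $H$ is the Hilbert transform.

\smallskip\noindent\textbf{The terms with $l\le k-3$.} Fix $k$ and let $l'(t)=\min\{k-3,l(t)-1\}$. The terms are
\[
\int_{2^k|t|<1}f_k(x-t)S_{k-3}g(x-\gamma(t))\frac{\mathrm dt}t+\sum_{j\le k}\int_{\Omega_j}f_k(x-t)S_{l'(t)}g(x-\gamma(t))\frac{\mathrm dt}t .
\]
Writing $f_k(x-t)=f_k(x)+O(2^k|t|f_k^*(x))$ and using \eqref{Mg}, we see that the first integral is $O(f_k^*M(H_\gamma^*g+Mg))$.

Let $j=k-i$. On $\Omega_j$ the function $l'$ takes $O(1+i)$ values. This holds in the non-flat case because $|\gamma|$ has fixed size there, and in the convex case because $l(t)\ge j-C$. Since $2^{l'}|\gamma|<1$, the function $S_{l'(t)}g(x-\gamma(t))/t$ has $BV$ norm $O((1+i)2^jMg(x))$ on each half of $\Omega_j$. Integration by parts bounds the $j$-th integral by $C(1+i)2^{(a-1)i}f_k^*Mg$. Sum in $i$, and then use (a) and (b) to sum in $k$. This completes the proof of the bounds for $H_\Gamma$.

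\section{The bilinear maximal functions}

Let $f,g\ge0$. It suffices to bound the supremum over $j$ of
\[
A_j(x)=\int_{\Omega_j}f(x-t)g(x-\gamma(t))\,\frac{\mathrm dt}{|t|}.
\]
Let $A_j^+$ be the same integral with $f-S_{j-1}f$ and $g-S_{l(t)-1}g$ in place of $f$ and $g$. For $t\in\Omega_j$ we have $|S_{j-1}f(x-t)|\lesssim Mf(x)$ and $|S_{l(t)-1}g(x-\gamma(t))|\lesssim Mg(x)$. With \eqref{Mg}, this gives
\[
\sup_jA_j\lesssim Mf\,Mg+\Big(\sum_j|A_j^+|^2\Big)^{1/2}.
\]
For any choice of signs, $\sum_j\pm A_j^+$ is a major part as in Section \ref{sec6}, with a suitable $\varepsilon(t)$. Khintchine's inequality therefore bounds the square function in $L^r$. This proves Theorem \ref{thm1} and the positive assertions of Theorem \ref{thm2}.

\section{Necessity of the conditions}\label{sec8}

Fix an even $\chi\in C_0^\infty(-2,2)$ that equals $1$ on $[-1,1]$ and decreases in $|t|$. For $t_1=Kt_0<1/3$ with $K>2$, put $\zeta(t)=\chi(t/t_1)-\chi(t/t_0)$. Then $\zeta$ is supported in $t_0\le|t|\le2t_1$, and $\int_0^\infty\zeta(t)\dd t/t=\ln K$.

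\begin{lemma}\label{test}
Suppose that $|\gamma(t)|\le|t|$ and that $H_\Gamma$ is bounded for some $p_1,p_2$. Then, uniformly in $t_0,t_1$ and in smooth real functions $\phi,\psi$,
\begin{equation}\label{testeq}
\inf_{|x|\le t_1}\Big|\int e^{i\phi(x-t)+i\psi(x-\gamma(t))}\zeta(t)\,\frac{\mathrm dt}t\Big|\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
The operator with the extra factor $\chi(t/s)$ is bounded uniformly in $0<s<1/3$. Indeed, let $f$ be supported in an interval $J$ of length $s$. The output is supported in $5J$, and there only $|t|\le3s$ and the values of $g$ on $11J$ matter. Expand $\chi(t/s)$ in a Fourier series on $[-3s,3s]$. Its coefficients decay rapidly, and each exponential amounts to a modulation of $f$ and of the output. A partition of unity and H\"older's inequality remove the restriction on $f$.

So the operator with the factor $\zeta$ is uniformly bounded. Apply it to $\chi(\cdot/3t_1)e^{i\phi}$ and $\chi(\cdot/3t_1)e^{i\psi}$.
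\end{proof}

\subsection{The first condition}

Suppose $\inf t\kappa(t)=0$, and let $\gamma$ be the even curve with $\gamma'(t)=\exp(-\int_t^1\kappa)$ for $t>0$. The linear multiplier is unbounded in this situation (compare \cite{NVWW}); here is the short argument. Given a large $K$, choose $t_0$ with $t_0\kappa(t_0)\le K^{-3}$. Take $\phi(y)=y/t_0$ and $\psi(z)=-z/(t_0\gamma'(t_0))$. On the support of $\zeta$, the phase in \eqref{testeq} is
\[
c(x)+(|t|-t)/t_0+O(1/K).
\]
The part $t>0$ has modulus $\ln K+O(1)$, and the part $t<0$ is $O(1)$. So $H_\Gamma$ is unbounded. The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm2} now reduces to Theorem \ref{thm3}.

\subsection{Proof of Theorem \ref{thm3} for $H_\Gamma$}

Normalize $\kappa(t)\ge1/t$. As the doubling condition fails, there are disjoint intervals $[t_0,100t_1]$ tending to $0$, with $K=t_1/t_0\to\infty$, on which $\kappa$ varies by a factor less than $2$. Let $\widetilde\kappa$ equal the constant $\lambda=\kappa(t_0)$ on each of them, and equal $\kappa$ elsewhere. Define $\gamma\in\mathbf G(\kappa)$ by $\gamma'(t)=\exp(-\int_t^1\widetilde\kappa)$.

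On one of these intervals we have
\[
\gamma(t)=\alpha e^{\lambda t}+\beta,\qquad0<\alpha\lambda\le e^{-100\lambda t_1},\qquad\lambda t_0\ge1,\qquad\lambda t_1\ge K .
\]
Put $\phi(y)=e^{\lambda(t_1-y)}$ and $\psi=-\phi/(\alpha\lambda)$. For $|x|\le t_1$ and $|z|\le4\alpha\lambda t_1e^{2\lambda t_1}$, Taylor's formula gives
\begin{equation}\label{taylor}
\psi(x-z)=\psi(x)-\phi(x)z/\alpha+O(e^{-K}),
\end{equation}
because the remainder is $O((\lambda t_1)^2\alpha\lambda e^{8\lambda t_1})$. This applies to $z=\gamma(t)$ for $|t|\le2t_1$.

Since $\phi(x-t)=\phi(x)e^{\lambda t}$, the phase in \eqref{testeq} is independent of $t\in[t_0,2t_1]$ up to $O(e^{-K})$. So the part $t>0$ has modulus $\ln K+O(1)$. For $t=-u<0$ the phase is
\[
c(x)+\phi(x)(e^{-\lambda u}\mp e^{\lambda u})+O(e^{-K}),
\]
according as the extension is even or odd. Here $\phi(x)\ge1$ and $\lambda u\ge1$, so the main term has a monotone derivative of size at least $\lambda$. By van der Corput's lemma this part is $O(1+1/\lambda t_0)=O(1)$. Letting $K\to\infty$ contradicts Lemma \ref{test}.

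\subsection{Proof of Theorem \ref{thm3} for $M_\Gamma$}

We perturb the same curve on each of the chosen intervals. Let $d=\lfloor\log_2K\rfloor$ and $s_i=2^it_0$ for $0\le i<d$. Fix $\chi_1\in C_0^\infty(1,2)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $[5/4,7/4]$, and put
\[
\widetilde\gamma(t)=\gamma(t)+\alpha\sum_i\epsilon_i\chi_1(t/s_i),\qquad0\le\epsilon_i\le c .
\]
If $c$ is a small absolute constant, then $\widetilde\gamma\in\mathbf G(\kappa)$, because $\lambda s_i\ge1$.

Write $\|\cdot\|$ for the distance to $\mathbb Z$. Let $F$ and $G$ be the subsets of $[-3t_1,t_1/2]$ on which $\|\phi\|\le1/d$ and $\|\psi\|\le3/d$, respectively. On this interval $\phi'$ and $\psi'$ are monotone and of size at least $e^{K/2}/t_0$. Hence $F$ and $G$ have density $\asymp1/d$ in every subinterval of length at least $t_0/2$.

Call a point $x$ with $|x|\le t_1/4$ \emph{good} if, for some $i$,
\[
\|\psi(x)-\phi(x)(\beta/\alpha+\epsilon_i)\|\le1/d .
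\]
Choose the $\epsilon_i$ independently and uniformly in $[0,c]$. Since $\phi(x)\ge e^{K/2}$, each $i$ works with probability at least $1/d$. So each $x$ is good with probability at least $1/2$, and we can fix the $\epsilon_i$ so that the good points have measure at least $t_1/4$.

Let $x$ be good through the index $i$, and let $5s_i/4\le t\le7s_i/4$. By \eqref{taylor},
\[
\psi(x-\widetilde\gamma(t))=\psi(x)-\phi(x)(\beta/\alpha+\epsilon_i)-\phi(x-t)+O(e^{-K}).
\]
Thus $x-t\in F$ implies $x-\widetilde\gamma(t)\in G$, and the maximal function of $(1_F,1_G)$ along $\widetilde\gamma$ is $\gtrsim1/d$ at $x$. Boundedness, which extends to indicator functions by Fatou's lemma, would give $d^{-1}t_1^{1/r}\lesssim(t_1/d)^{1/r}$. This fails as $d\to\infty$ if $r<1$. The proof of Theorem \ref{thm3}, and with it that of Theorem \ref{thm2}, is complete.

\begin{thebibliography}{99}

\bibitem{CCC}
Carlsson, H., Christ, M., C\'ordoba, A., Duoandikoetxea, J., Rubio de Francia, J. L., Vance, J., Wainger, S., and Weinberg, D., \emph{$L^p$ estimates for maximal functions and Hilbert transforms along flat convex curves in $\R^2$}, Bull. Amer. Math. Soc. \textbf{14} (1986), 263--267.

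\bibitem{CZ}
Christ, M. and Zhou, Z., \emph{A class of singular bilinear maximal functions}, arXiv:2203.16725.

\bibitem{GL1}
Gaitan, A. and Lie, V., \emph{The boundedness of the (sub)bilinear maximal function along ``non-flat'' smooth curves}, arXiv:1903.11002.

\bibitem{GL2}
\bysame, \emph{Non-zero to zero curvature transition: operators along hybrid curves with no quadratic (quasi-)resonances}, Adv. Math. \textbf{478} (2025), 110356.

\bibitem{Go}
Gowers, W. T., \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. London Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{Gr1}
Grafakos, L., \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{Gr2}
\bysame, \emph{Modern Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{GK}
Grafakos, L. and Kalton, N., \emph{Some remarks on multilinear maps and interpolation}, Math. Ann. \textbf{319} (2001), 151--180.

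\bibitem{GPRY}
Gressman, P. T., Pierce, L. B., Roos, J., and Yung, P.-L., \emph{A new type of superorthogonality}, arXiv:2212.08956.

\bibitem{GX}
Guo, J. and Xiao, L., \emph{Bilinear Hilbert transforms associated to plane curves}, arXiv:1403.5353.

\bibitem{HL}
Hsu, M. and Lin, F. Y.-H., \emph{Smoothing inequalities for corner-type bilinear averages: geometric characterization and applications}, arXiv:2410.15791.

\bibitem{La}
Lacey, M., \emph{The bilinear maximal functions map into $L^p$ for $2/3<p\le1$}, Ann. of Math. (2) \textbf{151} (2000), 35--57.

\bibitem{LT}
Lacey, M. and Thiele, C., \emph{On Calder\'on's conjecture}, Ann. of Math. (2) \textbf{149} (1999), 475--496.

\bibitem{LY}
Li, J. and Yu, H., \emph{Bilinear Hilbert transforms and (sub)bilinear maximal functions along convex curves}, arXiv:2006.04346.

\bibitem{Li}
Li, X., \emph{Bilinear Hilbert transforms along curves, I: the monomial case}, Anal. PDE \textbf{6} (2013), 197--220.

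\bibitem{LX}
Li, X. and Xiao, L., \emph{Uniform estimates for bilinear Hilbert transforms and bilinear maximal functions associated to polynomials}, arXiv:1308.3518.

\bibitem{Lie1}
Lie, V., \emph{On the boundedness of the bilinear Hilbert transform along ``non-flat'' smooth curves}, arXiv:1110.3517.

\bibitem{Lie2}
\bysame, \emph{On the boundedness of the bilinear Hilbert transform along ``non-flat'' smooth curves. The Banach triangle case}, arXiv:1512.09356.

\bibitem{Lie3}
\bysame, \emph{The bilinear Hilbert transform and maximal function along hybrid curves. The quadratic (quasi) resonant setting}, arXiv:2612.00651.

\bibitem{NVWW}
Nagel, A., Vance, J., Wainger, S., and Weinberg, D., \emph{Hilbert transforms for convex curves}, Duke Math. J. \textbf{50} (1983), 735--744.

\bibitem{SW}
Stein, E. M. and Wainger, S., \emph{Problems in harmonic analysis related to curvature}, Bull. Amer. Math. Soc. \textbf{84} (1978), 1239--1295.

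\bibitem{Tao}
Tao, T., \emph{A quantitative ergodic theory proof of Szemer\'edi's theorem}, Electron. J. Combin. \textbf{13} (2006), R99.

\end{thebibliography}

\end{document}
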